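\documentclass[10pt]{article}
\usepackage[a4paper, top=1.25in, bottom=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\MM}{\mathcal M}
\newcommand{\MMo}{\mathcal M_0}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\fmin}{f_{\min}}
\newcommand{\fmax}{f_{\max}}
\newcommand{\ball}[2]{\overline{\mathcal B}(#1,#2)}
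\newcommand{\frob}[1]{\left\|#1\right\|_{\mathrm F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cov}[2]{\overline\Sigma_{#1}(#2)}
\newcommand{\Wg}{\mathrm W_{p,\gamma}}
\newcommand{\hyp}[1]{\begin{center}\fbox{\begin{minipage}{.95\linewidth}#1\end{minipage}}\end{center}}

\begin{document}

\begin{center}
{\Large\textsc{Estimating the tangent bundle of an immersed manifold:\\[2pt] a short proof}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\paragraph{Abstract.}
Given a measure close to an immersed manifold, Tinarrage showed that local covariance matrices recover the tangent bundle in Wasserstein distance. This approximation theorem is the basis of a method for inferring the homology of the abstract manifold. We give a short, self-contained proof of it, which has two ingredients. First, the divergence theorem identifies the local covariance matrix and bounds the mass of balls and annuli. Secondly, Schur's test controls the effect of noise on average over the centers of the balls. The resulting inequality implies the original one with its explicit constants, and needs no smallness assumption on the noise.

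\tableofcontents

\section{Introduction}

A basic problem of Topological Data Analysis is to find the homology of a space from observations lying near it. For a submanifold of $\R^n$ with positive reach, one can thicken a dense sample \cite{NSW}. When the observation is a measure, possibly with outliers, one can use the distance-to-measure and its filtrations \cite{CCM,DTM}.

Suppose instead that the observations lie near the image $\MM$ of an immersion $u\colon\MMo\to\R^n$. These methods then see the topology of $\MM$, which may differ from that of $\MMo$. Tinarrage \cite{Tin} proposed to separate the crossing sheets by attaching to each point its tangent space. A measure $\mu_0$ on $\MMo$ is thereby sent to a measure $\check\mu_0$ on the space of pairs (point, matrix). An observed measure $\nu$ is sent to a measure $\check\nu$ on the same space, by attaching to each point its local covariance matrix at a scale $r$. The main theorem of that paper \cite[Theorem 4.14]{Tin} states that
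\begin{equation}\label{eq:original}
\Wg(\check\nu,\check\mu_0)\le \gamma c_{21}\,\mu(\lambda^r)^{\frac1p}+\gamma c_{14}\,r+\gamma c_{19}\Big(\frac{w}{r^{d+1}}\Big)^{\frac12}+2w
\end{equation}
provided that $r$ is small and that $w$ is small compared with $r^{d+1}$. Here $d=\dim\MMo$, $\mu=u_*\mu_0$ and $w=\mathrm W_p(\mu,\nu)$. The parameter $\gamma$ weights the matrix coordinate, and $\lambda^r$ is the set of points whose \emph{normal reach} is at most $r$. Our purpose is to give a simpler proof of \eqref{eq:original}.

\paragraph{Previous work.}
The proof in \cite{Tin} has a consistency part and a stability part. For consistency, the measure is pulled back by the exponential map, using Jacobian estimates and exit times of geodesics, and the covariance matrix is compared with that of a flat disk through three intermediate matrices. For stability, normalized restrictions of measures to balls are compared in Wasserstein distance. This takes four lemmas, since both the center and the measure move, and since points of small and large normal reach are treated separately. It also requires counting the sheets that meet a ball.

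For embedded manifolds, consistency was obtained by Arias-Castro, Lerman and Zhang \cite{ALZ}, and later by Lim, Oberhauser and Nanda \cite{LON}, in both cases by comparison with a tangent disk. Wasserstein stability of covariance fields was studied by D\'iaz Mart\'inez, M\'emoli and Mio \cite{DMM}, and that of restrictions to balls by M\'emoli, Smith and Wan \cite{MSW}. Boricaud and Buet \cite{BB} estimate the varifold of a less regular set, but from noiseless independent samples and in bounded Lipschitz distance. We know of no proof of \eqref{eq:original} other than the original one.

\paragraph{Our contributions.}
We keep the division into consistency and stability, and replace the argument for each part. For consistency, one integration by parts shows that the normalized local covariance matrix $\Sigma$ satisfies
\[
2\Sigma=(1-\tr\Sigma)\,P+O(r),
\]
where $P$ is the projection on the tangent space. Taking traces gives $\Sigma=\frac1{d+2}P+O(r)$ (Proposition \ref{prop:consistency}).

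For stability, the difficulty is that mass may cross the boundary of the ball. We measure the sensitivity of the center $x$ to a displacement of the point $x'$ by the kernel
\[
k(x,x')=\frac1{w+\big|\,|x-x'|-r\,\big|}.
\]
Since $k$ is symmetric, Schur's test reduces the whole estimate to a bound on $\int k(x,x')\dd\mu(x')$ (Proposition \ref{prop:stability}). That bound follows from an estimate on annuli, again proved by the divergence theorem, which holds however many sheets meet the annulus. The normal reach plays no role in this part.

The outcome is Theorem \ref{th:main}, in which the noise term of \eqref{eq:original} is replaced by the smaller quantity $C_2(w/r)^{1/2}+C_3\,w/r^{d+1}$. Inequality \eqref{eq:original} follows, with the constants of \cite{Tin} (Corollary \ref{cor:original}).

No result of \cite{Tin} is used, but the model, the normal reach and the minimization argument of Lemma \ref{lem:onesheet} come from there. The other tools are classical. Lemma \ref{lem:balls} is Allard's monotonicity formula \cite{Allard}, which we reprove. Lemma \ref{lem:annuli} is a sublevel set estimate of van der Corput type (see \cite{CCW}), and Schur's test goes back to \cite{Schur}. Testing the first variation against radial kernels is used in \cite{BLM} to approximate mean curvature.

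\paragraph{Outline.}
Sect.~\ref{sec:prelim} recalls the geometric facts we need and describes the model. Sect.~\ref{sec:geometry} studies how an immersed manifold meets a Euclidean ball. Sect.~\ref{sec:tangent} proves consistency, stability and the theorem.

\paragraph{Notations and constants.}
We write $|\cdot|$ for the Euclidean norm, $\frob{\cdot}$ for the Frobenius norm, $a\otimes b$ for the matrix $ab^t$, $\ball xr$ for the closed Euclidean ball, and $V_d$ for the volume of the unit ball of $\R^d$. Our constants are $C_1,C_2,C_3$. The constants $c_i$ are those of \cite{Tin}, and are recalled in Appendix \ref{app:constants}. Results of \cite{Tin} are numbered as in its revised arXiv version.

\section{Preliminaries}\label{sec:prelim}

\subsection{Euclidean and Riemannian geometry}

Let $\MMo$ be a compact $\mathcal C^2$-manifold without boundary, of dimension $d\ge1$, and let $u\colon\MMo\to\R^n$ be a $\mathcal C^2$-immersion with image $\MM$. We give $\MMo$ the induced metric, with volume measure $\vol$ and geodesic distance $d_{\MMo}$ (infinite between different components). Tangent vectors are seen in $\R^n$.

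As in \cite{Tin}, for a point $z_0\in\MMo$ we write $z=u(z_0)$. We denote by $T_z\MM$ the image of the tangent space at $z_0$, and by $P_z$ the orthogonal projection on it. Both depend on $z_0$, and not only on $z$. Let $\II$ be the second fundamental form and $H=\tr\II$ the mean curvature vector. We fix $\rho>0$ such that $|\II(e,e')|\le\rho|e||e'|$ everywhere. In particular, $|H|\le d\rho$.

\paragraph{Geodesics.}
Two points of the same component are joined by a minimizing geodesic. Its image $\sigma$, parametrized by arc length, is $\mathcal C^2$ and satisfies $\ddot\sigma=\II(\dot\sigma,\dot\sigma)$ (see \cite{SS} for geodesics of $\mathcal C^1$ metrics).

\begin{lemma}\label{lem:geodesic}
If $\ell=d_{\MMo}(x_0,z_0)$ is finite, then
\[
|z-x|\ge\ell-\tfrac{\rho}{4}\ell^2,\qquad
|(I-P_z)(z-x)|\le\tfrac\rho2\ell^2,\qquad
\frob{P_z-P_x}\le2\sqrt d\,\rho\ell .
\]
\end{lemma}

\begin{proof}
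Let $\sigma\colon[0,\ell]\to\R^n$ be as above, so that $|\ddot\sigma|\le\rho$. Taylor's formula at $\ell/2$ gives $|z-x-\ell\dot\sigma(\ell/2)|\le\rho\ell^2/4$, and at $\ell$ it gives $|z-x-\ell\dot\sigma(\ell)|\le\rho\ell^2/2$. The first two inequalities follow. The derivative of the tangent projection $P$ along the geodesic is $B+B^t$, where $Be=\II(\dot\sigma,Pe)$. Since $\frob B\le\sqrt d\,\rho$, the third inequality follows.
\end{proof}

\paragraph{Divergence theorem.}
If $Y$ is a Lipschitz tangent vector field on $\MMo$, then $\int\dive Y\dd\vol=0$. Here $\dive Y=\sum_i\ip{D_{e_i}Y}{e_i}$ for any orthonormal tangent basis $(e_i)$; see \cite[\S7]{Simon}. We use two forms of this identity.

For a constant vector $b$, we have $\dive(P_zb)=\ip Hb$. Taking $Y=g\,P_zb$, we get, for every Lipschitz function $g$ on $\MMo$,
\begin{equation}\label{eq:ibp}
\int(\nabla g+gH)\dd\vol=0 .
\end{equation}

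Next, fix $x\in\MM$, and define on $\MMo$
\[
\delta(z_0)=|z-x|\qquad\text{and}\qquad\xi(z_0)=P_z(z-x).
\]
The field $\xi$ is the gradient of $\delta^2/2$. It is $\mathcal C^1$, it satisfies $|\xi|\le\delta$, and for every unit tangent vector $e$,
\begin{equation}\label{eq:convex}
\ip{D_e\xi}{e}=1+\ip{\II(e,e)}{z-x}\ge1-\rho\delta .
\end{equation}
If $\psi$ is continuous, piecewise affine and constant near $0$, the divergence theorem for $\psi(\delta)Y$ reads
\begin{equation}\label{eq:radial}
\int\Big(\psi(\delta)\dive Y+\psi'(\delta)\frac{\ip\xi Y}{\delta}\Big)\dd\vol=0 .
\end{equation}
Recall that two Lipschitz maps have the same differential almost everywhere on the set where they agree. In particular, $\xi=0$ almost everywhere on each level set of $\delta$, so the value given to $\psi'$ at a corner does not matter.

\subsection{Model and hypotheses}

\paragraph{Model.}
Let $\mu_0$ be a probability measure on $\MMo$, and let $\mu=u_*\mu_0$. The observation is an arbitrary probability measure $\nu$ on $\R^n$. We fix $p\in[1,\infty)$, and we write
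\[
w=\mathrm W_p(\mu,\nu)=\inf_\Pi\Big(\int|x-y|^p\dd\Pi(x,y)\Big)^{\frac1p},
\]
where $\Pi$ ranges over the transport plans between $\mu$ and $\nu$. The infimum is attained, and $\mathrm W_p$ satisfies the triangle inequality \cite[Chapters 4 and 6]{Villani}.

\paragraph{Hypotheses.}
We assume throughout the following two hypotheses, which are Hypotheses 2 and 3 of \cite{Tin}.

\hyp{\textbf{Hypothesis A.} The second fundamental form has operator norm at most $\rho$.}
\hyp{\textbf{Hypothesis B.} We have $\mu_0=f_0\vol$, where $f_0$ is $L_0$-Lipschitz for $d_{\MMo}$ and $0<\fmin\le f_0\le\fmax$.}

\noindent
Note that $\vol(\MMo)\le1/\fmin$. Hypothesis 1 of \cite{Tin} asks that sheets through the same point have different tangent spaces. It matters for the topological applications, but we shall not need it.

\section{An immersed manifold in a Euclidean ball}\label{sec:geometry}

In the rest of the paper, we fix a scale $r$ with $0<r\le\frac1{2\rho}$.

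\subsection{Normal reach}

\begin{definition}[{\cite[Definition 3.1]{Tin}}]
The \emph{normal reach} at $x_0\in\MMo$ is
\[
\lambda_0(x_0)=\inf\{|z-x| : z_0\ne x_0,\ z-x\perp T_z\MM\}.
\]
It vanishes when $x$ has several preimages, so it can be written $\lambda_0=\lambda\circ u$. We put $\lambda^r=\{x\in\MM:\lambda(x)\le r\}$.
\end{definition}

The sets $\{\lambda_0<t\}$ are projections of $\sigma$-compact subsets of $\MMo\times\MMo$, hence $\lambda^r$ is a Borel set. We need only one property of the normal reach, which corresponds to \cite[Lemmas 3.3 and 3.4]{Tin}.

\begin{lemma}\label{lem:onesheet}
If $\lambda(x)>r$ and $|z-x|\le r$, then $d_{\MMo}(x_0,z_0)<2r$.
\end{lemma}

\begin{proof}
Otherwise, the minimum of $\delta$ on the compact set $\{d_{\MMo}(x_0,\cdot)\ge2r\}$ is at most $r$. By Lemma \ref{lem:geodesic}, points at geodesic distance exactly $2r$ from $x_0$ satisfy $\delta\ge2r-\rho r^2>r$. Hence the minimum is attained at an interior point $y_0\ne x_0$. There we have $y-x\perp T_y\MM$, and so $\lambda(x)\le r$.
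\end{proof}

\subsection{Probabilistic bounds without normal reach conditions}

In this subsection, $x$ is any point of $\MM$, and $v(t)=\vol\{\delta\le t\}$. We start with balls.

\begin{lemma}\label{lem:balls}
For $0<t\le1/\rho$, we have $V_d\le e^{d\rho t}\,t^{-d}\,v(t)\le(e\rho)^d/\fmin$.
\end{lemma}

\begin{proof}
Let $t<t'\le1/\rho$. Take $\psi$ equal to $1$ on $[0,t]$, to $0$ on $[t',\infty)$, and affine in between. With $Y=\xi$, Equations \eqref{eq:convex} and \eqref{eq:radial} give
\[
d(1-\rho t)\,v(t)\le t'\,\frac{v(t')-v(t)}{t'-t}.
\]
Thus $(\log v)'\ge d/t-d\rho$ almost everywhere. Since $\log v$ is nondecreasing, its increments are at least the integrals of its derivative. Therefore $e^{d\rho t}t^{-d}v(t)$ is nondecreasing on $(0,1/\rho]$. Its limit at $0$ is at least $V_d$, because $\{\delta\le t\}$ contains a geodesic ball of radius $t$. Its value at $1/\rho$ is at most $(e\rho)^d\vol(\MMo)$.
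\end{proof}

We turn to annuli. Where $\xi$ is large, the manifold crosses the annulus quickly. Where $\xi$ is small, we use the convexity \eqref{eq:convex}. A single vector field covers both cases.

\begin{lemma}\label{lem:annuli}
For $0<t\le r/4$, the set $S=\{|\delta-r|\le t\}$ satisfies $\vol(S)\le8\sqrt{t/r}\;v(2r)$.
\end{lemma}

\begin{proof}
Let $\epsilon=\sqrt{rt}$ and $Y=\xi/\max(|\xi|,\epsilon)$. Almost everywhere on $\{|\xi|\le\epsilon\}$, we have $\dive Y=\epsilon^{-1}\dive\xi$. On $\{|\xi|>\epsilon\}$, in an orthonormal tangent basis with $e_1=\xi/|\xi|$, we have $\dive Y=|\xi|^{-1}\sum_{i\ge2}\ip{D_{e_i}\xi}{e_i}$. Since $2r\le1/\rho$, Equation \eqref{eq:convex} shows that $\dive Y\ge0$ on $\{\delta\le2r\}$. Note also that $0\le\ip\xi Y\le\delta$.

Let $\psi$ be equal to $1$ on $[0,r-t]$, to $2$ at $r+t$, to $0$ on $[2r,\infty)$, and affine in between. We bound the integrand of \eqref{eq:radial} from below.
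\begin{itemize}
\item Outside $S$, the first term is nonnegative, and $\psi'\ge-\frac2{r-t}\ge-\frac8{3r}$. So the integrand is at least $-\frac8{3r}$, and it vanishes where $\delta>2r$.
\item On $S$, both terms are nonnegative, and we have $\psi\ge1$, $\psi'=\frac1{2t}$, $\delta\le\frac54r$ and $1-\rho\delta\ge\frac38$. If $|\xi|\le\epsilon$, the first term is at least $\frac3{8\epsilon}$. If $|\xi|>\epsilon$, the second is at least $\frac1{2t}\cdot\frac{4\epsilon}{5r}=\frac2{5\epsilon}>\frac3{8\epsilon}$.
\end{itemize}
The integral being zero, we obtain $\frac3{8\epsilon}\vol(S)\le\frac8{3r}v(2r)$. We conclude with $\frac{64}9\le8$.
\end{proof}

Let us restate these bounds in terms of $\mu$. Put
\[
a=\fmin V_d\,r^de^{-d\rho r}\qquad\text{and}\qquad K=\frac{(6\rho)^d\fmax}{\fmin^2V_d}.
\]
Lemma \ref{lem:balls} gives $\fmin v(r)\ge a$, as well as $\fmax v(2r)\le\frac{\fmax}{\fmin}(2e\rho r)^de^{-2d\rho r}\le aK$. With Lemma \ref{lem:annuli}, we get, for all $x\in\MM$ and $0<t\le r/4$,
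\begin{equation}\label{eq:mass}
\mu(\ball xr)\ge a
\qquad\text{and}\qquad
\mu\big\{x':\big|\,|x'-x|-r\,\big|\le t\big\}\le8aK\sqrt{t/r}.
\end{equation}

\section{Tangent space estimation}\label{sec:tangent}

\subsection{Local covariance matrices and lifted measures}

\begin{definition}[{\cite[Sect.~4.1]{Tin}}]
The \emph{normalized local covariance matrix} of a probability measure $\nu$ at $y\in\supp\nu$ is
\[
\cov\nu y=\frac1{\nu(\ball yr)}\int_{\ball yr}\frac{(y'-y)\otimes(y'-y)}{r^2}\dd\nu(y').
\]
The \emph{lifted measure} $\check\nu$ is the push-forward of $\nu$ by $y\mapsto(y,\cov\nu y)$, and $\check\mu$ is defined in the same way from $\mu$. The \emph{exact lifted measure} $\check\mu_0$ is the push-forward of $\mu_0$ by $x_0\mapsto(x,\frac1{d+2}P_x)$.
\end{definition}

For $\gamma>0$, we denote by $\Wg$ the $p$-Wasserstein distance associated with the norm $(|x|^2+\gamma^2\frob A^2)^{1/2}$ on pairs $(x,A)$. This norm is at most $|x|+\gamma\frob A$.

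All the matrices in the definition are positive semidefinite with trace at most $1$. Two such matrices $A,A'$ have Frobenius norm at most $1$ and a nonnegative inner product, hence
\begin{equation}\label{eq:trivial}
\frob{A-A'}\le\sqrt2 .
\end{equation}

\subsection{Consistency of the estimation}

\begin{proposition}\label{prop:consistency}
If $\lambda(x)>r$, then
\[
\frob{\cov\mu x-\tfrac1{d+2}P_x}\le C_1r,
\qquad\text{where}\quad C_1=(2d+5)\rho+\frac{L_0}{\fmin}.
\]
\end{proposition}

\begin{proof}
Let $\zeta=(z-x)/r$, seen as a function of $z_0$. Let $\EE$ denote the average over $\{|\zeta|\le1\}$ with respect to $\mu_0$, so that $\Sigma=\cov\mu x$ equals $\EE[\zeta\otimes\zeta]$. We apply \eqref{eq:ibp} to the functions $g=(1-|\zeta|^2)_+\,\zeta_i\,f_0$, for $1\le i\le n$. These $n$ vector identities are the columns of
\[
\EE\Big[(1-|\zeta|^2)P_z-2(P_z\zeta)\otimes\zeta+r(1-|\zeta|^2)\,h\otimes\zeta\Big]=0,
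\qquad\text{where}\quad h=H+\frac{\nabla f_0}{f_0}.
\]
Put $q=2(I-P_z)\zeta+r(1-|\zeta|^2)h$. The identity becomes
\begin{equation}\label{eq:fixedpoint}
2\Sigma=(1-\tr\Sigma)P_x+R_1+R_2,
\end{equation}
with $R_1=\EE[(1-|\zeta|^2)(P_z-P_x)]$ and $R_2=\EE[q\otimes\zeta]$. Since $\tr R_1=0$, taking traces gives $1-\tr\Sigma=(2-\tr R_2)/(d+2)$. Substituting in \eqref{eq:fixedpoint}, we get
\[
2\Big(\Sigma-\frac{P_x}{d+2}\Big)=R_1+R_2-\frac{\tr R_2}{d+2}P_x .
\]

By Lemma \ref{lem:onesheet}, Lemma \ref{lem:geodesic} applies on $\{|\zeta|\le1\}$ with $\ell\le2r$. It gives $\frob{R_1}\le4\sqrt d\,\rho r$ and $|(I-P_z)\zeta|\le2\rho r$. Therefore $|q|\le\big((d+4)\rho+L_0/\fmin\big)r$, and the same bound holds for $\frob{R_2}$ and $|\tr R_2|$. We conclude with $\frob{P_x}\le d+2$ and $2\sqrt d\le d+1$.
\end{proof}

\subsection{Stability of the estimation}

\begin{proposition}\label{prop:stability}
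Suppose that $0<w<\infty$, and let $\Pi$ be an optimal plan for $\mathrm W_p(\mu,\nu)$. Then
\[
\Big(\int\frob{\cov\mu x-\cov\nu y}^p\dd\Pi(x,y)\Big)^{\frac1p}\le C_2\Big(\frac wr\Big)^{\frac12}+C_3\frac w{r^{d+1}},
\]
where $C_2=54K$ and $C_3=17\cdot2^d/(\fmin V_d)$.
\end{proposition}

\begin{proof}
Let $k(x,x')=\big(w+\big|\,|x-x'|-r\,\big|\big)^{-1}$ and $\kappa=\sup_{x\in\MM}\int k(x,x')\dd\mu(x')$.

\medbreak\noindent\emph{Step 1: A pointwise bound.}
Fix $x\in\MM$ and $y\in\supp\nu$. Define $F(b)=r^{-2}b\otimes b-\cov\nu y$ for $|b|\le r$, and $F(b)=0$ for $|b|>r$. We claim that, for all $b,b'\in\R^n$,
\begin{equation}\label{eq:F}
\frob{F(b)-F(b')}\le\sqrt2\;\frac{w+|b-b'|}{w+s},\qquad\text{where}\quad s=\big|\,|b|-r\,\big|.
\end{equation}
If $|b-b'|\ge s$, this follows from \eqref{eq:trivial}. If $|b-b'|<s$, then $b$ and $b'$ are both outside $\ball0r$, and the left side is zero, or they are both inside. In the latter case $|b|=r-s$, and the left side is at most
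\[
\frac{|b|+|b'|}{r^2}\,|b-b'|\le\frac{2r-s}{r^2}\,|b-b'|\le\frac{|b-b'|}s\le\frac{w+|b-b'|}{w+s}.
\]
This proves the claim.

By the choice of $F$, we have $\int F(y'-y)\dd\nu(y')=0$. Hence
\[
\mu(\ball xr)\big(\cov\mu x-\cov\nu y\big)=\int\big(F(x'-x)-F(y'-y)\big)\dd\Pi(x',y').
\]
We apply \eqref{eq:F}, in which $|b-b'|\le|x-y|+|x'-y'|$, together with $\mu(\ball xr)\ge a$. This gives
\begin{equation}\label{eq:pointwise}
\frob{\cov\mu x-\cov\nu y}\le\frac{\sqrt2}a\Big(\kappa w+\kappa|x-y|+G(x)\Big),
\end{equation}
where $G(x)=\int k(x,x')\,|x'-y'|\dd\Pi(x',y')$.

\medbreak\noindent\emph{Step 2: Schur's test.}
By H\"older's inequality,
\[
G(x)^p\le\kappa^{p-1}\int k(x,x')\,|x'-y'|^p\dd\Pi(x',y').
\]
Integrating in $x$ and using the symmetry of $k$, we get $\int G^p\dd\mu\le\kappa^pw^p$. Each of the three terms in the bracket of \eqref{eq:pointwise} thus has norm at most $\kappa w$ in $L^p(\Pi)$. So the quantity to be estimated is at most $3\sqrt2\,\kappa w/a$.

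\medbreak\noindent\emph{Step 3: The bound on $\kappa$.}
Write $(w+s)^{-1}=\int_s^\infty(w+t)^{-2}\dd t$. By Fubini's theorem,
\[
\int k(x,x')\dd\mu(x')=\int_0^\infty\frac{\mu\{x':|\,|x'-x|-r\,|\le t\}}{(w+t)^2}\dd t .
\]
We bound the numerator by \eqref{eq:mass} for $t\le r/4$, and by $1$ for $t>r/4$:
\[
\kappa\le\frac{8aK}{\sqrt r}\int_0^\infty\frac{\sqrt t\dd t}{(w+t)^2}+\int_{r/4}^\infty\frac{\dd t}{t^2}=\frac{4\pi aK}{\sqrt{rw}}+\frac4r .
\]
The result follows from $12\sqrt2\,\pi\le54$, $12\sqrt2\le17$ and $a\ge2^{-d}\fmin V_dr^d$.
\end{proof}

\begin{remark}
In \cite[Lemmas 4.5 and 4.7]{Tin}, the mass of an annulus is bounded linearly in its width. This bound is established for radii below $\lambda(x)$, but it is applied at radii slightly larger than $r$, while only $r<\lambda(x)$ is assumed. For curves the distinction matters: a second branch at distance just above $r$ puts a mass of order $\sqrt{rt}$ in an annulus of width $t$. The proof above avoids this step, since the square-root bound suffices once we average over the centers.
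\end{remark}

\subsection{The approximation theorem}

\begin{theorem}\label{th:main}
Assume Hypotheses A and B. Let $0<r\le\frac1{2\rho}$, $1\le p<\infty$ and $\gamma>0$. For every probability measure $\nu$ on $\R^n$, with $w=\mathrm W_p(\mu,\nu)$, we have
\[
\Wg(\check\nu,\check\mu_0)\le\gamma\sqrt2\,\mu(\lambda^r)^{\frac1p}+\gamma C_1r+\gamma C_2\Big(\frac wr\Big)^{\frac12}+\gamma C_3\frac w{r^{d+1}}+w .
\]
\end{theorem}

\begin{proof}
Couple $\check\mu$ and $\check\mu_0$ by pushing $\mu_0$ forward by $x_0\mapsto\big((x,\cov\mu x),(x,\frac1{d+2}P_x)\big)$. Using \eqref{eq:trivial} on $\lambda^r$ and Proposition \ref{prop:consistency} elsewhere, we get
\[
\Wg(\check\mu,\check\mu_0)\le\gamma\sqrt2\,\mu(\lambda^r)^{\frac1p}+\gamma C_1r .
\]
If $w=0$, then $\check\nu=\check\mu$ and we are done. If $w=\infty$, there is nothing to prove. Otherwise, couple $\check\mu$ and $\check\nu$ by pushing an optimal plan $\Pi$ forward by $(x,y)\mapsto\big((x,\cov\mu x),(y,\cov\nu y)\big)$. Proposition \ref{prop:stability} gives
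\[
\Wg(\check\nu,\check\mu)\le w+\gamma C_2\Big(\frac wr\Big)^{\frac12}+\gamma C_3\frac w{r^{d+1}} .
\]
We conclude by the triangle inequality.
\end{proof}

We can now deduce the original statement.

\begin{corollary}[{\cite[Theorem 4.14]{Tin}}]\label{cor:original}
Assume Hypotheses A and B. If $r\le\min(\frac1{2\rho},1)$ and $w\le\min(c_9,1)(\frac r4)^{d+1}$, then \eqref{eq:original} holds.
\end{corollary}

\begin{proof}
Since $r\le1$ and $w\le r^{d+1}$, both $(w/r)^{1/2}$ and $w/r^{d+1}$ are at most $(w/r^{d+1})^{1/2}$. It remains to note that $\sqrt2\le c_{21}$, $C_1\le c_{14}$ and $C_2+C_3\le c_{19}$, which is checked in Appendix \ref{app:constants}.
\end{proof}

\begin{remark}\label{rem:topology}
Suppose in addition that $\mu(\lambda^r)\le c_4r$, as in Hypothesis 4 of \cite{Tin}. If $r\le\min(\frac1{2\rho},1)$ and $w\le r^{d+2}$, then $w$, $(w/r)^{1/2}$ and $w/r^{d+1}$ are all at most $r$. Theorem \ref{th:main} then gives
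\[
\Wg(\check\nu,\check\mu_0)\le\Big(1+\gamma\big(\sqrt2\,c_4^{1/p}+C_1+C_2+C_3\big)\Big)r^{\frac1p}.
\]
This implies the bound of \cite[Corollary 4.17]{Tin}, which was stated for $w\le\min(c_9,1)(\frac r4)^{d+3}$. The results on homotopy type and persistent homology \cite[Corollaries 5.3 and 5.5]{Tin} use the approximation theorem only through that bound.
\end{remark}

\section{Conclusion}

We derived the approximation theorem for lifted measures from the divergence theorem and Schur's test. The normal reach is needed only to ensure that a ball meets a single sheet, and stability holds without any condition on the self-intersections. By Remark \ref{rem:topology}, a scale $r$ of order $w^{1/(d+2)}$ is admissible, in place of $w^{1/(d+3)}$. Our stability estimate is an average over the centers, which is what the theorem requires. It does not replace the estimates at a single center given in \cite[Sect.~4.3]{Tin}.

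\appendix
\section{Table of constants}\label{app:constants}

The table recalls from \cite[Appendix B]{Tin} what is needed for Corollary \ref{cor:original}. There, $J_{\min}=(\frac{23}{24})^d$ and $J_{\max}=(\frac54)^d$. An inequality in the table means that nonnegative terms have been dropped.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{ll}
\hline
Index & Constant\\
\hline
7 & $c_7=4L_0J_{\max}+\frac d2\rho\fmax$\\
9 & $c_9=\fmin J_{\min}V_d$\\
11 & $c_{11}=\sqrt3\,d\,4^d\,\frac{\fmax J_{\max}}{\fmin J_{\min}}\,\rho^d\,(4-\sqrt{13})^{-d/2}$\\
14 & $c_{14}\ge6\rho+4c_7/(\fmin J_{\min})$\\
16 & $c_{16}=\big(2+2^{5/2}\,5^{d-1/2}\,3^{-d}\big)\,c_{11}/c_9$\\
17 & $c_{17}\ge2^{d+3}/c_9$\\
19 & $c_{19}\ge4c_{16}+4c_{17}$\\
21 & $c_{21}\ge2$\\
\hline
\end{tabular}
\end{center}

First, $c_{14}\ge(2d+6)\rho+16L_0/\fmin\ge C_1$. Next, $4c_{17}\ge32\cdot2^d/(\fmin V_d)\ge C_3$. Finally, the bracket in $c_{16}$ is larger than $6$, and $5(\frac{24}{23})^2(4-\sqrt{13})^{-1/2}>8$. Hence
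\[
4c_{16}\ge24\sqrt3\,\frac{(8\rho)^d\fmax}{\fmin^2V_d}=24\sqrt3\,\Big(\frac43\Big)^dK\ge32\sqrt3\,K\ge54K=C_2 ,
\]
and so $C_2+C_3\le c_{19}$.

\end{document}
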